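\documentclass{amsart}
\usepackage{amssymb}

\def\Riem{\mathop{\rm Rm}}
\def\Ric{\mathop{\rm Ric}}
\def\Vol{\mathop{\rm Vol}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Scalar-flat instantons without symmetry]{Scalar-flat K\"ahler instantons on $\C^2$ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that $\C^2$ carries an infinite-dimensional family of pairwise non-isometric complete scalar-flat K\"ahler metrics with trivial isometry group. It also carries families of arbitrarily large dimension that have, in addition, quadratic curvature decay and finite energy. The metrics are deformations of the generalized Taub-NUT metrics, and we determine exactly which of them are isometric. As applications, every polynomial with generic fiber $\C^*$ generates the ring of polynomial-growth holomorphic functions of such a metric, and scalar-flat K\"ahler metrics with Taub-NUT type ends are not determined by their K\"ahler class and asymptotics.
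\end{abstract}

\section{Introduction}

By a scalar-flat K\"ahler instanton we mean a complete K\"ahler 4-manifold with zero scalar curvature. It has \emph{finite energy} if $\int|\Riem|^2<\infty$. These manifolds are the singularity models for degenerating extremal K\"ahler metrics, which is the main reason to classify them.

The toric instantons are well understood. LeBrun \cite{Le1} showed that the Taub-NUT metric is K\"ahler on $\C^2$. Donaldson \cite{Do} placed it in a scalar-flat family, the generalized Taub-NUT metrics, and Abreu and Sena-Dias \cite{AS} built the analogous metrics on other toric surfaces. Weber \cite{W1} and Sena-Dias \cite{SD} proved that these constructions are exhaustive within the toric class. In particular, by \cite{W1}, a toric instanton whose moment polygon is a closed quadrant is flat or belongs, up to scale, to a single one-parameter family. This family runs from the Taub-NUT metric to the exceptional Taub-NUT metric of \cite{W2}. The case of one Killing field is taken up in \cite{W3}.

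Instantons without toric symmetry are known on surfaces with more topology; see for example \cite{Le2} \cite{HV}. To our knowledge, however, every known example on $\C^2$ is toric, and one might expect the toric list to be the whole list there. This paper shows that it is not. With the exception of the Ricci-flat one, \emph{every} metric in the one-parameter family has non-toric deformations on the same complex manifold $\C^2$. The number of deformations tends to infinity along the family, and is infinite at its endpoint.

\subsection{Statement of hypotheses}

Fix $\beta\in[0,1]$. On $\C^2$, with coordinates $(x,y)$, define $p,q\ge0$ implicitly by
\begin{equation}\label{EqnPQ}
|x|^2=p\,e^{p-q},\qquad |y|^2=q\,e^{\beta(q-p)},
\end{equation}
and set
\begin{equation}\label{EqnPotential}
\eta=p-q,\qquad \varrho=1+p+\beta q,\qquad \K=p+q+\tfrac12(p^2+\beta q^2).
\end{equation}
The generalized Taub-NUT metric $g_\beta$ has K\"ahler form $\sqrt{-1}\partial\db\K$. Its chirality number, in the sense of \cite{W1}, is $(1-\beta)/(1+\beta)$. Thus $g_1$ is the Taub-NUT metric and $g_0$ is the exceptional one. The function $\varrho$ is the curvature scale. For $\beta>0$ it is comparable to $1+r$, where $r$ is the distance from the origin.

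Our deformation data is an element of the space $\mathcal{P}_\beta$ of holomorphic functions on $\C^*$ of the form
\begin{equation}\label{EqnP}
P(y)=\sum_{1\le k<1/\beta}t_k\,y^{-k},\qquad\text{with norm}\quad \|P\|=\sum_k4^k|t_k|.
\end{equation}
For $\beta>0$ this space has complex dimension $d=\lceil1/\beta\rceil-1$. For $\beta=0$ it is infinite-dimensional. Let $\Gamma$ be the group generated by complex conjugation and the rotations $(x,y)\mapsto(\lambda x,\mu y)$, $|\lambda|=|\mu|=1$. These act on $\mathcal{P}_\beta$ by $t_k\mapsto\bar t_k$ and $t_k\mapsto\lambda\mu^kt_k$, respectively.

\subsection{Statement of results}

\begin{theorem}[Existence, {\it cf.} Theorem \ref{ThmExist}]\label{ThmIntroExist}
Let $\beta\in[0,1)$. There is an $\epsilon(\beta)>0$ so that each $P\in\mathcal{P}_\beta$ with $\|P\|<\epsilon(\beta)$ determines a complete scalar-flat K\"ahler metric $g_{\beta,P}$ on $\C^2$. It depends continuously on $P$ in $C^\infty_{loc}$, and $g_{\beta,0}=g_\beta$. After a diffeomorphism, $g_{\beta,P}$ is asymptotic to $g_\beta$. In particular,
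\begin{itemize}
\item[{\it i})] if $\beta>0$, it has $|\Riem|=O(r^{-2})$, cubic volume growth, and finite energy;
\item[{\it ii})] if $\beta=0$, it has bounded curvature and quartic volume growth.
\end{itemize}
\end{theorem}

\begin{theorem}[Classification up to isometry, {\it cf.} Theorem \ref{ThmIsom}]\label{ThmIntroIsom}
The metrics $g_{\beta,P}$ and $g_{\beta',P'}$ are isometric up to scale if and only if $\beta=\beta'$ and $P'\in\Gamma\cdot P$. Unless $(\beta,P)=(0,0)$, the isometry group of $g_{\beta,P}$ is the stabilizer of $P$ in $\Gamma$.
\end{theorem}

So $g_{\beta,P}$ is never toric when $P\ne0$. If $\beta<1/3$, the conditions $t_1>0$, $t_2>0$, $\mathrm{Im}\,t_3>0$ cut out a set that meets each $\Gamma$-orbit at most once, and on which all stabilizers are trivial. This gives our main conclusion.

\begin{corollary}\label{CorMain}
There is an infinite-dimensional family of complete scalar-flat K\"ahler metrics on $\C^2$, pairwise non-isometric even up to scale, each with bounded curvature and trivial isometry group.

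For every $d\ge3$ there is such a family of real dimension $2d-2$ whose members also have quadratic curvature decay and finite energy.
\end{corollary}

The finite-energy metrics reproduce a classical list from affine algebraic geometry.

\begin{corollary}[{\it cf.} \S\ref{SubsecPoly}]\label{CorPoly}
Let $W$ be a polynomial on $\C^2$ whose generic fiber is isomorphic to $\C^*$. Then $\C^2$ has a complete scalar-flat K\"ahler metric of finite energy whose ring of polynomial-growth holomorphic functions is $\C[W]$.
\end{corollary}

Yao \cite{Y} proved that a scalar-flat ALE K\"ahler metric is determined by its K\"ahler class and its asymptotics. This fails for Taub-NUT type ends, even on $\C^2$, where the K\"ahler class is zero.

\begin{corollary}[{\it cf.} \S\ref{SubsecNonunique}]\label{CorNonunique}
There is a one-parameter family of pairwise non-isometric complete scalar-flat K\"ahler metrics on $\C^2$, all of finite energy, any two of which differ by a tensor of norm $O(r^{-1})$.
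\end{corollary}

\subsection{Interpretation of the data}

Up to powers of $p$ and $q$, the vector field $y^{-k}\partial_x$ has length $e^{-(1-k\beta)\eta/2}$. So it decays exponentially on cones around the $x$-axis exactly when $k<1/\beta$. We cut $\C^2$ along such a cone and reglue by the map $x\mapsto x-P(y)$. The result is again $\C^2$, and the model metric is disturbed by an exponentially small amount. What changes is the other axis. Far out, it becomes the curve $x+P(y)=0$, which cannot be completed to an embedded line over the $y$-plane unless $P=0$. The metric remembers this curve.

We restore the scalar-flat condition by the implicit function theorem, as in LeBrun-Simanca \cite{LS} and, for ALE surfaces, Han-Viaclovsky \cite{HV}. The usual Fredholm theory is not available for all $\beta$: the ends collapse in a way that depends on whether $\beta$ is rational, and for $\beta=0$ the curvature does not decay. We replace it by a single inequality for vector fields, Proposition \ref{PropKey}. The idea of telling metrics on $\C^n$ apart by the growth of holomorphic functions is due, in the Calabi-Yau setting with $n\ge3$, to Sz\'ekelyhidi \cite{Sz} and Chiu \cite{Ch}.

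\subsection{Organization}

Section \ref{SecModel} records the geometry of the model metrics. Section \ref{SecKey} proves the inequality for vector fields. Section \ref{SecExist} constructs the new metrics and Section \ref{SecIsom} determines all isometries between them. Section \ref{SecExamples} gives examples and proves Corollaries \ref{CorPoly} and \ref{CorNonunique}.

{\bf Remark.} The construction is perturbative, and we do not prove that it produces every deformation of $g_\beta$. We expect the following.

{\bf Conjecture.} For $0<\beta<1$ the family $g_{\beta,P}$ extends to all $P\in\mathcal{P}_\beta$, and every scalar-flat K\"ahler metric on $\C^2$ that is asymptotic to $g_\beta$ after a diffeomorphism is isometric to one of its members.

\section{The model metrics}\label{SecModel}

The formulas of \S\ref{SubsecFormulas} are those of \cite{Le1} \cite{Do} \cite{W2}, written in coordinates that suit us. In \S\ref{SubsecScale} we show the geometry is bounded at the scale $\varrho$, and in \S\ref{SubsecNorms} we show how to turn local estimates into global ones despite the collapse.

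We write $(M,J,g,\omega)$ for $\C^2$ with the metric $g_\beta$, and normalize $dd^c=\sqrt{-1}\partial\db$. Constants may depend on $\beta$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$.

\subsection{Formulas}\label{SubsecFormulas}

Equations (\ref{EqnPQ}) say that $p=|x|^2e^{-\eta}$ and $q=|y|^2e^{\beta\eta}$, where $\eta$ is the unique solution of $\eta=|x|^2e^{-\eta}-|y|^2e^{\beta\eta}$. So $p$ and $q$ are smooth. Put $\xi_1=\log|x|^2$, $\xi_2=\log|y|^2$, and let $\theta_1,\theta_2$ be the arguments of $x,y$. Then $d\K=\varphi^1d\xi_1+\varphi^2d\xi_2$, with momentum functions
\[
\varphi^1=p(1+\beta q),\qquad \varphi^2=q(1+p),
\]
and $\omega=d\varphi^1\wedge d\theta_1+d\varphi^2\wedge d\theta_2$. With $\psi=\beta\theta_1+\theta_2$, the metric is
\begin{equation}\label{EqnMetric}
g=\varrho\left(\frac{dp^2}{2p}+\frac{dq^2}{2q}\right)+\frac2\varrho\Big(p\,(d\theta_1+q\,d\psi)^2+q\,(d\theta_2+p\,d\psi)^2\Big).
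\end{equation}
Its volume element is $\varrho\,dp\,dq\,d\theta_1d\theta_2$. If $\omega_0=dd^c(|x|^2+|y|^2)$, then
\begin{equation}\label{EqnF}
\omega^2=e^F\omega_0^2,\qquad F=-(1-\beta)\eta.
\end{equation}
On functions of $p$ and $q$ the Laplacian is $\triangle=2\varrho^{-1}(\partial_pp\,\partial_p+\partial_qq\,\partial_q)$. So $\triangle F=0$, which says that $g$ is scalar-flat. From $\varrho\,d\eta=p\,d\xi_1-q\,d\xi_2$ we get $dd^c\eta=d(p/\varrho)\wedge d\theta_1-d(q/\varrho)\wedge d\theta_2$, whose square is $-\varrho^{-4}\omega^2$. Hence
\begin{equation}\label{EqnRic}
|\Ric|=2(1-\beta)\varrho^{-2}.
\end{equation}
We use the holomorphic vector fields $\partial_x$ and $Z=x\partial_x-\beta y\partial_y$. By (\ref{EqnMetric}) their Hermitian norms satisfy
\begin{equation}\label{EqnNorms}
|Z|^2=\frac{p+\beta^2q}{\varrho}\le1,\qquad |\partial_x|^2\le\varrho\,e^{-\eta}.
\end{equation}

We have $|dp|^2=2p/\varrho$ and $|dq|^2=2q/\varrho$, so $g$ is complete. Integrating along paths with $\theta_1,\theta_2$ fixed, we find $1+r\approx\varrho$ if $\beta>0$, and $1+r\approx1+p+\sqrt q$ if $\beta=0$. The volume growth is therefore cubic if $\beta>0$ and quartic if $\beta=0$.

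When $\beta=0$ we have $pe^p=|x|^2e^{|y|^2}$. The Heisenberg translations
\begin{equation}\label{EqnHeis}
(x,y)\longmapsto\big(e^{-\bar cy-|c|^2/2}x,\;y+c\big),\qquad c\in\C,
\end{equation}
preserve $p$ and change $\K$ by a pluriharmonic function, so they are isometries.

\subsection{Bounded geometry at the scale $\varrho$}\label{SubsecScale}

\begin{lemma}\label{LemmaScale}
For all $j\ge0$ we have $|\nabla^j\Riem|\le C_j\varrho^{-2-j}$ and $|\nabla^jp|+|\nabla^j\varrho|\le C_j\varrho^{1-j}$. On $\{q\le\varrho\}$ we also have $|\nabla^jq|\le C_j\varrho^{1-j}$. If $\beta>0$ then $|\nabla Z|\lesssim\varrho^{-1}$. For each $\delta>0$ we have $\Vol B(z,\delta\varrho(z))\ge c_\delta\,\varrho(z)^3$ for all $z\in M$.
\end{lemma}
\begin{proof}
For $L\ge1$ substitute $p=L\hat p$, $q=L\hat q$, $\theta_1=L\tau$, and put $\varepsilon=1/L$, $\hat\varrho=\varepsilon+\hat p+\beta\hat q$. Then
\[
L^{-2}g=\hat\varrho\left(\frac{d\hat p^2}{2\hat p}+\frac{d\hat q^2}{2\hat q}\right)+\frac2{\hat\varrho}\Big(\hat p\,(d\tau+\hat q\,d\psi)^2+\hat q\,\big((\varepsilon+\hat p)d\psi-\beta\,d\tau\big)^2\Big).
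\]
On the universal cover of $\{p>0\}$ use the coordinates $\hat p$, $\tau$ and $\zeta=\sqrt{\hat q}\,e^{\sqrt{-1}\psi}$. The form $\hat q\,d\psi$ is smooth, and $(\varepsilon+\hat p)^2/\hat\varrho-\hat\varrho$ is a smooth multiple of $\hat q$. So the expression above is a smooth positive definite metric, also across $\zeta=0$. It is independent of $\tau$ and depends smoothly on $\varepsilon\in[0,1]$.

At a point $z$ with $p\ge1$ and $q\le Ap$, where $A$ is any fixed constant, take $L=p(z)$. The derivative bounds then follow by compactness. For $Z$, note that $\partial_{\theta_1}-\beta\partial_{\theta_2}=\varepsilon\partial_\tau$. The ball $B(z,\delta\varrho)$ contains a set on which $p$ and $q$ range over intervals of length $\gtrsim L$, and $\theta_1$ and $\psi$ over intervals of length $\gtrsim1$. This gives the volume bound.

If $\beta>0$, exchanging the axes and replacing $(p,q)$ by $(\beta q,\beta p)$ turns $g_\beta$ into $\beta^{-1}g_{1/\beta}$. The computation above holds for any value of the parameter, so it also covers the region $q\ge p$. What remains is compact. If $\beta=0$, the set $\{q\le\varrho\}$ has been covered up to a compact set, and (\ref{EqnHeis}) moves any point of $M$ into it without changing $p$.
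\end{proof}

\subsection{Charts and weighted norms}\label{SubsecNorms}

For $z\in M$ define $E_z(v)=\exp_z(c\varrho(z)v)$ on the unit ball of $T_zM$. By Lemma \ref{LemmaScale} we can fix $c$ so small that $\varrho/\varrho(z)$ is close to $1$ on $B(z,4c\varrho(z))$, and the metric $(c\varrho(z))^{-2}E_z^*g$ is close to Euclidean. Its derivatives of each order are bounded independently of $z$. We call the immersions $E_z$ \emph{charts}. For a function $u\ge0$, let $A_su(z)$ be the mean of $u\circ E_z$ over the ball $|v|<s$.

\begin{lemma}\label{LemmaLocal}
For fixed $s\in(0,1]$ we have $\int_MA_su\approx\int_Mu$. Also
\[
A_{1/4}u(z)\lesssim\varrho(z)^{-3}\int_{B(z,c\varrho(z))}u.
\]
\end{lemma}
\begin{proof}
Up to a constant, $\int_MA_su$ is the integral of $\varrho(z)^{-4}u(\exp_zv)$ over the set $\{|v|<sc\varrho(z)\}\subset TM$ against Liouville measure. The time-one geodesic flow preserves this measure and $|v|$, and changes $\varrho$ by a factor close to $1$. This gives the first claim.

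For the second, we may assume $u$ vanishes outside $B(z,c\varrho(z))$. If $z'\in B(z,c\varrho(z)/8)$, the ball of radius $1/4$ in the chart at $z$ lifts isometrically into the chart at $z'$. So $A_{1/4}u(z)\lesssim A_1u(z')$. Integrate over $z'$, and use the first claim and the volume bound of Lemma \ref{LemmaScale}.
\end{proof}

Thus an interior estimate in the charts can be integrated over $z$ to give a global one. For a tensor $S$ define
\[
\|S\|_{(k)}=\sum_{j\le k}\|\varrho^j\nabla^jS\|_{L^3}.
\]
In dimension 4 the space $W^{k,3}$ embeds in $C^{0,1/2}$ and is an algebra once $k\ge2$. So Lemma \ref{LemmaLocal} gives
\begin{equation}\label{EqnSobolev}
\sup\varrho|S|\lesssim\|S\|_{(2)},\qquad \|S\otimes S'\|_{(k)}\lesssim\|S\|_{(k)}\|S'\|_{(k)}\quad(k\ge2).
\end{equation}
It also shows that $\varrho|S|\to0$ at infinity whenever $\|S\|_{(2)}<\infty$, because the balls $B(z,c\varrho(z))$ leave every compact set as $z$ does.

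\section{An inequality for vector fields}\label{SecKey}

All of our linear theory comes from the following estimate.

\begin{proposition}\label{PropKey}
Every smooth compactly supported $(1,0)$ vector field $X$ on $M$ satisfies
\[
\|X/\varrho\|_{L^3}\lesssim\|\db X\|_{L^2}.
\]
\end{proposition}

The exponent $3$ is the one needed to control the quadratic terms in the scalar curvature equation. It is enough to find functions $u_2,u_3\ge0$ with
\begin{equation}\label{EqnSplit}
|X|/\varrho\le u_2+u_3,\qquad \|u_2\|_{L^2}+\|u_3\|_{L^3}\lesssim\|\db X\|_{L^2}.
\end{equation}
Indeed, the interior estimate for $\db$ and the embedding $W^{1,2}\subset L^3$ in the charts give
\[
A_{1/8}|X/\varrho|^3\lesssim\big(A_{1/4}|\db X|^2\big)^{3/2}+\big(A_{1/4}u_2^2\big)^{3/2}+A_{1/4}u_3^3,
\]
and the two parts of Lemma \ref{LemmaLocal} give $\int(A_{1/4}u^2)^{3/2}\lesssim\|u\|_{L^2}^3$. We prove (\ref{EqnSplit}) in two cases.

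\subsection{The case $\beta>0$}

Here we can take $u_3=0$.

\underline{\it Step I}: {\it Line bundles.}
The function $u=(1+p+q)^{-1/2}$ satisfies $-\triangle u\ge\frac\beta2\varrho^{-2}u$. This gives the Hardy inequality $\|h/\varrho\|_{L^2}\lesssim\|dh\|_{L^2}$ for compactly supported functions $h$. Now let $\sigma$ be a compactly supported section of a Hermitian holomorphic line bundle whose curvature is trace-free. Integration by parts gives $\|\nabla\sigma\|^2_{L^2}=2\|\db\sigma\|_{L^2}^2$, so by Kato's inequality
\begin{equation}\label{EqnLine}
\|\sigma/\varrho\|_{L^2}\lesssim\|\db\sigma\|_{L^2}.
\end{equation}
This applies to the trivial bundle and, because $g$ is scalar-flat, to $\Lambda^2T^{1,0}M$. Since $Z$ is holomorphic and bounded, we obtain
\begin{equation}\label{EqnWedge}
\|(Z\wedge X)/\varrho\|_{L^2}\lesssim\|\db X\|_{L^2}.
\end{equation}

\underline{\it Step II}: {\it The component along $Z$.}
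On $\{p+q\ge1\}$ we have $|Z|\approx1$. There let $\alpha=\langle\cdot,Z\rangle/|Z|^2$, and write $X=aZ+X^\perp$ with $a=\alpha(X)$, so that $|X^\perp|\approx|Z\wedge X|$. From $\alpha(Z)=1$ we get $(\db\alpha)(Z)=0$, and $|\db\alpha|\lesssim\varrho^{-1}$ by Lemma \ref{LemmaScale}. Hence
\[
|\db a|\lesssim|\db X|+|Z\wedge X|/\varrho.
\]
Cut $a$ off inside $Q=\{p+q\le2\}$ and apply (\ref{EqnLine}) and (\ref{EqnWedge}). The result is
\begin{equation}\label{EqnAlmost}
\|X/\varrho\|_{L^2}\lesssim\|\db X\|_{L^2}+\|X\|_{L^2(Q)}.
\end{equation}

\underline{\it Step III}: {\it Removing the last term.}
Suppose $\|X_j/\varrho\|_{L^2}=1$ and $\|\db X_j\|_{L^2}\to0$. By Rellich's theorem a subsequence converges in $L^2_{loc}$ to a holomorphic field $X$ with $X/\varrho\in L^2$. It is non-zero by (\ref{EqnAlmost}). By (\ref{EqnWedge}) we have $X=aZ$, where $a$ is holomorphic away from the origin and hence entire. The interior estimate for holomorphic fields and Lemma \ref{LemmaLocal} give $|X|\lesssim\varrho^{-1/2}$. So $a\to0$ at infinity and $a=0$, a contradiction.

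\subsection{The case $\beta=0$}

Put $\xi=\log|x|^2+|y|^2$ and $\theta=\theta_1$. Then $p$ is a function of $\xi$ with derivative $p'=p/\varrho\le1$, and
\[
\omega=\sqrt{-1}\big(\varrho\,dy\wedge d\bar y+p'\,\partial\xi\wedge\db\xi\big).
\]
The fields $Z=x\partial_x$ and $e=\partial_y-\bar yZ$ are orthogonal, with $|Z|^2=p'$, $|e|^2=\varrho$ and $\db e=-d\bar y\otimes Z$. Write $X=aZ+be$, so that $b$ and $xa$ are smooth. Let $dA$ be the area element of the $y$-plane and $d\nu=d\xi\,d\theta\,dA$. The volume element is $2p\,d\nu$, so
\begin{equation}\label{EqnExpand}
\begin{aligned}
\|\db X\|_{L^2}^2&=2\int\Big(\varrho^2|\bar Zb|^2+p|\bar eb|^2+p|\bar Za|^2+p'^2|\bar ea-b|^2\Big)d\nu,\\
\|X/\varrho\|_{L^2}^2&=2\int\Big(p'|b|^2+p'^2\varrho^{-1}|a|^2\Big)d\nu.
\end{aligned}
\end{equation}
Expand $a$ and $b$ in Fourier series in $\theta$, with coefficients $a_n(\xi,y)$ and $b_n(\xi,y)$. On the $n$th mode,
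\[
\bar Z=\partial_\xi-\tfrac n2,\qquad \bar e=\partial_{\bar y}+\tfrac n2y.
\]
If $n\ge0$ and $h$ is either $a_n$ or $b_n$, then $h$ is bounded as $\xi\to-\infty$, where $p\to0$. So
\begin{equation}\label{EqnParts}
-\mathrm{Re}\int p\,\bar h\,\bar Zh\,d\xi=\frac12\int(p'+np)|h|^2d\xi.
\end{equation}

\underline{\it Step I}: {\it The component $b$.}
For $n\ge0$, equation (\ref{EqnParts}) and $p^2/p'\le\varrho^2$ give $\int p'|b_n|^2d\xi\le4\int\varrho^2|\bar Zb_n|^2d\xi$. For $n<0$ the coefficient $b_n$ decays exponentially as $\xi\to-\infty$, and $\mathrm{Re}\int\bar b_n\bar Zb_n\,d\xi=\frac{|n|}2\int|b_n|^2d\xi$ gives the same bound. Thus $\int p'|b|^2d\nu\lesssim\|\db X\|_{L^2}^2$, and by (\ref{EqnExpand})
\begin{equation}\label{EqnA}
\int\Big(p|\bar Za|^2+p'^2|\bar ea|^2\Big)d\nu\lesssim\|\db X\|_{L^2}^2.
\end{equation}

\underline{\it Step II}: {\it The non-invariant part of $a$.}
For $n>0$, equation (\ref{EqnParts}) gives $\int p|a_n|^2d\xi\le4\int p|\bar Za_n|^2d\xi$. For $n<0$ we use the $y$ direction instead. The operator $\bar e$ on $L^2(dA)$ satisfies $\bar e^*\bar e=\bar e\,\bar e^*-n$, so $\int|\bar ea_n|^2dA\ge\int|a_n|^2dA$ for each $\xi$. The weight $p'^2\varrho^{-1}$ is smaller than both $p$ and $p'^2$. So (\ref{EqnA}) and Step I give
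\[
\|(X-a_0Z)/\varrho\|_{L^2}\lesssim\|\db X\|_{L^2}.
\]

\underline{\it Step III}: {\it The invariant part of $a$.}
Regard $a_0$ as a function of $(p,y)$. Since $\int|\nabla_ya_0|^2dA=4\int|\partial_{\bar y}a_0|^2dA$, inequality (\ref{EqnA}) says
\begin{equation}\label{EqnA0}
\int\frac p{1+p}\Big(p|\partial_pa_0|^2+|\nabla_ya_0|^2\Big)dp\,dA\lesssim\|\db X\|^2_{L^2}.
\end{equation}
Let $\tilde a(p,y)=a_0(p+1,y)$. We have $|\tilde a-a_0|^2\le\int_p^{p+1}|\partial_pa_0|^2$, so Fubini's theorem and (\ref{EqnA0}) give $\|(\tilde a-a_0)Z/\varrho\|_{L^2}\lesssim\|\db X\|_{L^2}$.

Finally put $p=|\zeta|^2$ and view $\tilde a$ as a function of $(\zeta,y)\in\mathbb{R}^4$. By (\ref{EqnA0}) its Euclidean gradient has $\|\nabla\tilde a\|_{L^2(\mathbb{R}^4)}\lesssim\|\db X\|_{L^2}$. The field $\zeta/|\zeta|$ has divergence $1/|\zeta|$, and $\varrho^{-2}\le1/|\zeta|$. So, by the Euclidean Sobolev inequality,
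\[
\|\tilde aZ/\varrho\|_{L^3}^3\lesssim\int_{\mathbb{R}^4}\frac{|\tilde a|^3}{|\zeta|}\le3\|\tilde a\|_{L^4(\mathbb{R}^4)}^2\|\nabla\tilde a\|_{L^2(\mathbb{R}^4)}\lesssim\|\db X\|^3_{L^2}.
\]
This proves (\ref{EqnSplit}), with $u_3=|\tilde aZ|/\varrho$ and $u_2=|X-\tilde aZ|/\varrho$, and completes the proof of Proposition \ref{PropKey}. \qed

\section{Construction of the metrics}\label{SecExist}

In \S\ref{SubsecReglue} we use $P$ to reglue $M$. In \S\ref{SubsecEquation} we write the scalar-flat equation in divergence form, and in \S\ref{SubsecSolve} we solve it. Throughout, $\|P\|$ is small.

\subsection{Regluing}\label{SubsecReglue}

Fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ that is $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. Put $\chi=\chi_0(q/(1+p))$, which vanishes near $\{y=0\}$. Define
\begin{equation}\label{EqnPhi}
\Phi_P:M\to\C^2,\qquad\Phi_P(x,y)=(w,y),\qquad w=x-\chi P(y).
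\end{equation}
The form $d\chi$ is supported in the first of the two regions
\[
T=\Big\{\tfrac14\le\tfrac q{1+p}\le\tfrac12\Big\},\qquad T'=\Big\{\tfrac18\le\tfrac q{1+p}\le\tfrac34\Big\}.
\]
Call a tensor $N$, depending on $P$, \emph{negligible} if it is supported in $T$ and $|\nabla^jN|\le C_{j,l}\|P\|\varrho^{-l}$ for all $j,l$. The volume of $T\cap\{\varrho\le L\}$ grows polynomially in $L$. So negligible tensors are $O(\|P\|)$ in every weighted norm we use.

\begin{lemma}\label{LemmaReglue}
The map $\Phi_P$ is a diffeomorphism. The complex structure $J_P=\Phi_P^*J$ differs from $J$ by a negligible tensor, and the function $\log(\Phi_P^*\omega_0^2/\omega_0^2)$ is negligible.
\end{lemma}
\begin{proof}
On $T'$ we have $q\ge\frac18$, $\eta\ge(p-3)/4$ and $\varrho\le2(1+p)$. By (\ref{EqnPQ}) and (\ref{EqnNorms}),
\[
|y^{-k}\partial_x|\le8^{k/2}\varrho^{1/2}e^{-(1-k\beta)\eta/2}\quad\text{on }T'.
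\]
The numbers $1-k\beta$ that occur in (\ref{EqnP}) lie between a positive constant and $1$. So there is a $\delta>0$ with
\begin{equation}\label{EqnSmall}
|P(y)\partial_x|\lesssim\|P\|e^{-\delta\varrho}\quad\text{on }T'.
\end{equation}
This field is holomorphic, so interior estimates bound its derivatives near $T$ in the same way. By Lemma \ref{LemmaScale}, $|\nabla^j\chi|\le C_j\varrho^{-j}$. Hence the endomorphism $B=P(y)\,d\chi\otimes\partial_x$ is negligible.

We have $dw=dx-P\,d\chi-\chi P'(y)\,dy$. So $d\Phi_P$ is the composition of $I-B-\bar B$ with a complex-linear map of determinant $1$. Therefore
\[
J_P=(I-B-\bar B)^{-1}J\,(I-B-\bar B),\qquad\Phi_P^*\omega_0^2=\det(I-B-\bar B)\,\omega_0^2.
\]
On each line $y=const$, the function $x\mapsto\chi P(y)$ has Euclidean Lipschitz constant $\lesssim\sup|B|$, which is small. So $\Phi_P$ maps each such line bijectively to itself.
\end{proof}

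\subsection{The equation}\label{SubsecEquation}

Let $d_P^c$ be the operator $d^c$ of $J_P$. We look for a K\"ahler form
\[
\omega_{P,f}=dd^c_P(\K+f)
\]
with $f$ real, and measure $f$, modulo constants, by the Banach norm $\|f\|_*=\|df/\varrho\|_{(4)}$. On $T$, all derivatives of $\K$ and $F$ grow at most polynomially. So $\gamma=\omega_{P,f}-\omega$ has the form
\begin{equation}\label{EqnGamma}
\gamma=dd^cf+N_0+N_1*df+N_2*\nabla^2f
\end{equation}
with $N_i$ negligible, where $*$ denotes a contraction. Thus $\|\gamma\|_{(3)}\lesssim\|P\|+\|f\|_*$. By (\ref{EqnSobolev}), $\omega_{P,f}$ is a K\"ahler form for $J_P$ when these norms are small. Set
\begin{equation}\label{EqnG}
G=\log\frac{\omega_{P,f}^2}{\omega^2}-\log\frac{\Phi_P^*\omega_0^2}{\omega_0^2},\qquad\text{so that}\qquad\omega_{P,f}^2=e^{F+G}\,\Phi_P^*\omega_0^2.
\end{equation}
Then $\omega_{P,f}$ is scalar-flat exactly when $dd^c_P(F+G)\wedge\omega_{P,f}=0$. Because $dd^cF\wedge\omega=0$, the left side equals $d\Theta(P,f)$, where
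\[
\Theta(P,f)=\big(d_P^cF\wedge dd^c_P\K-d^cF\wedge\omega\big)+dd_P^cF\wedge d_P^cf+d^c_PG\wedge\omega_{P,f}.
\]
At $P=0$ the part of $\Theta$ that is linear in $f$ is
\[
\Theta_0(f)=dd^cF\wedge d^cf+d^c(\mathrm{tr}_\omega\,dd^cf)\wedge\omega.
\]
Let $\D f=\db(\nabla^{1,0}f)$. Since $g$ is scalar-flat, the Lichnerowicz operator $\D^*\D$ is real, and the standard formula for it (see \cite{LS}) reads $d\Theta_0(f)=(\D^*\D f)\,d\Vol$. So our equation is
\begin{equation}\label{EqnMain}
(\D^*\D f)\,d\Vol=-dR(P,f),\qquad R(P,f)=\Theta(P,f)-\Theta_0(f).
\end{equation}
We measure real 3-forms by the norm $[R]=\|\varrho R\|_{L^{3/2}}+\|\varrho R\|_{(2)}$.

\begin{lemma}[The linear problem]\label{LemmaLinear}
There is a $\Gamma$-equivariant linear map $R\mapsto f=\mathcal{S}R$ with $(\D^*\D f)\,d\Vol=dR$ and $\|f\|_*\lesssim[R]$.
\end{lemma}
\begin{proof}
Let $H$ be the completion of the real functions $h\in C_c^\infty(M)$ in the norm $\|\D h\|_{L^2}$. By Proposition \ref{PropKey} we have $\|dh/\varrho\|_{L^3}\lesssim\|\D h\|_{L^2}$. So elements of $H$ are functions modulo constants, and
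\[
\Big|\int dh\wedge R\,\Big|\lesssim\|\D h\|_{L^2}\|\varrho R\|_{L^{3/2}}.
\]
The Riesz representation theorem gives a unique weak solution $f\in H$, and $\|df/\varrho\|_{L^3}\lesssim[R]$. Uniqueness gives equivariance. The operator $\D^*\D$ is elliptic and annihilates constants. So the interior $W^{5,3}$ estimate and the Poincar\'e inequality in the charts, integrated by Lemma \ref{LemmaLocal}, give
\[
\|df/\varrho\|_{(4)}\lesssim\|\varrho^2dR\|_{(1)}+\|df/\varrho\|_{L^3}\lesssim[R].\qedhere
\]
\end{proof}

\begin{lemma}[The remainder]\label{LemmaNonlinear}
We have $R(0,0)=0$. For small $P,P_i$ and $f,f_i$,
\begin{align*}
[R(P_1,f)-R(P_2,f)]&\lesssim\|P_1-P_2\|,\\
[R(P,f_1)-R(P,f_2)]&\lesssim\big(\|P\|+\|f_1\|_*+\|f_2\|_*\big)\|f_1-f_2\|_*.
\end{align*}
\end{lemma}
\begin{proof}
The first bracket in $\Theta$ is negligible. The second term of $\Theta$ differs from the first term of $\Theta_0$ by a negligible tensor contracted with $df$. For the third term, $\nabla G$ is the sum of $\mathrm{tr}_\omega\nabla\gamma$, a negligible tensor, and a term bilinear in $\gamma$ and $\nabla\gamma$ with coefficients smooth in $\gamma$. By (\ref{EqnGamma}), then,
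\[
\varrho R=N_0+N_1*\frac{df}\varrho+N_2*\nabla^2f+N_3*\varrho\nabla^3f+\Lambda(\gamma,B)*\gamma*\varrho\nabla\gamma.
\]
Here $\Lambda$ is a smooth function of its arguments, and the $N_i$ are new negligible tensors. They are smooth functions of $B$ and its derivatives, and $B$ is linear in $P$. Apart from $N_0$, each term is a product of two factors bounded in $\|\cdot\|_{(2)}$. H\"older's inequality bounds such a product in $L^{3/2}$, and (\ref{EqnSobolev}) bounds it in $\|\cdot\|_{(2)}$. Both estimates follow by varying one factor at a time.
\end{proof}

\subsection{The solution}\label{SubsecSolve}

\begin{theorem}[{\it cf.} Theorem \ref{ThmIntroExist}]\label{ThmExist}
Let $\beta\in[0,1)$. For $\|P\|<\epsilon(\beta)$ there is a smooth function $f=f_P$, with $f_0=0$, such that $\omega_{P,f}$ is the K\"ahler form of a complete scalar-flat metric $g_P$ on $(M,J_P)$. The assignment $P\mapsto g_P$ is $\Gamma$-equivariant and continuous in $C^\infty_{loc}$. Moreover:
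\begin{itemize}
\item[{\it i})] $|g_P-g|\lesssim\|P\|\varrho^{-1}$, and the function $G$ of (\ref{EqnG}) is bounded;
\item[{\it ii})] each $\varrho^j|\nabla^j(g_P-g)|$ is bounded and tends to $0$ at infinity, as does $|df|$;
\item[{\it iii})] the ratio $|\Ric(g_P)|/|\Ric(g)|$ lies in $[\frac12,2]$ and tends to $1$ at infinity.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas \ref{LemmaLinear} and \ref{LemmaNonlinear}, the map $f\mapsto-\mathcal{S}R(P,f)$ is a contraction of a small ball about $0$ once $\|P\|$ is small. Its fixed point $f_P$ solves (\ref{EqnMain}), is Lipschitz in $P$, and has $\|f_P\|_*\lesssim\|P\|$. The group $\Gamma$ preserves $g$, $\K$ and $\chi$, and $\Phi_{\sigma\cdot P}\circ\sigma=\sigma\circ\Phi_P$ for $\sigma\in\Gamma$. So uniqueness of the fixed point gives equivariance. Now (\ref{EqnSobolev}) and the remark after it give ({\it i}), and show that $|df|$ and $|g_P-g|$ are bounded and tend to $0$ at infinity. In particular $g_P$ is complete.

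In the rescaled charts, $f$ is bounded in $C^{3,1/2}$ modulo constants. The tensors $J_P$, $dd^c_P\K$ and $dd^c_PF$ are bounded with all derivatives; for the last, recall that $-dd^cF$ is the Ricci form of $g$. The function $G$ solves the linear elliptic equation $dd^c_PG\wedge\omega_{P,f}=-dd_P^cF\wedge\omega_{P,f}$, and $f$ solves the Monge-Amp\`ere equation (\ref{EqnG}). Applying Schauder estimates to these two equations in turn bounds all derivatives of $g_P$ in the charts. Interpolation with the $C^0$ estimates gives ({\it ii}) and continuity in $P$. It also shows that $\sup\varrho^j|\nabla^j(g_P-g)|\to0$ as $\|P\|\to0$. Together with (\ref{EqnRic}) this gives ({\it iii}), after decreasing $\epsilon(\beta)$.
\end{proof}

The metric $g_{\beta,P}=(\Phi_P^{-1})^*g_P$ is K\"ahler for the standard complex structure of $\C^2$. It has the volume growth of $g$, and $|\Riem|\lesssim\varrho^{-2}$. For $\beta>0$ its energy is at most a multiple of $\int\varrho^{-3}dp\,dq<\infty$. This proves Theorem \ref{ThmIntroExist}.

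\section{Classification up to isometry}\label{SecIsom}

We continue to work on $M$, where $(w,y)$ are global holomorphic coordinates for $J_P$. On the connected, torus-invariant open set
\[
U=\{q>\tfrac12(1+p)\}
\]
we have $J_P=J$, $y\ne0$, and $x=w+P(y)$. We first show that holomorphic functions with a prescribed growth rate are very restricted on $U$. Then we show that an isometry must preserve the growth rates of the coordinates.

\begin{lemma}\label{LemmaMonomial}
Let $\beta>0$. Suppose $h$ is holomorphic on $U$ and $|h|\lesssim\varrho^le^{s\eta/2}$ for some real $l$ and $s$. Then $h$ is a finite linear combination of monomials $x^iy^j$, with $i\ge0$ and $j\in\mathbb{Z}$ satisfying
\[
i-\beta j=s,\qquad i+j\le2l.
\]
\end{lemma}
\begin{proof}
Expand $h=\sum h_{ij}x^iy^j$. Since $U$ meets $\{x=0\}$, only $i\ge0$ occurs. Integrating over torus orbits gives
\[
|h_{ij}|\,p^{i/2}q^{j/2}e^{(i-\beta j)\eta/2}\lesssim\varrho^le^{s\eta/2}\quad\text{on }U.
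\]
Let $h_{ij}\ne0$. Going to infinity along the rays $q=2p$ and $q=\frac23p$, on which $\eta$ tends to $-\infty$ and $+\infty$, we find $i-\beta j=s$. Along $q=p$ we find $i+j\le2l$. Only finitely many pairs satisfy these conditions.
\end{proof}

\begin{theorem}[{\it cf.} Theorem \ref{ThmIntroIsom}]\label{ThmIsom}
Let $\Psi$ be a diffeomorphism with $\Psi^*g_{\beta',P'}=\kappa\,g_{\beta,P}$ for a constant $\kappa>0$. Then $\beta=\beta'$ and $\kappa=1$. If $(\beta,P)=(0,0)$ then $P'=0$. Otherwise $\Psi\in\Gamma$ and $P'=\Psi\cdot P$.
\end{theorem}

The converse is the equivariance in Theorem \ref{ThmExist}, so this proves Theorem \ref{ThmIntroIsom}.

\begin{proof}
We write $w',y',x',p',q',\eta',\varrho'$ for the pullbacks under $\Psi$ of the corresponding functions on the target. In this proof a prime never denotes a derivative.

\underline{\it Step I}: {\it We may assume $\Psi$ is holomorphic.}
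The pullback of the complex structure of the target is parallel for $g_P$. Suppose it is not $\pm J_P$. If it has the same orientation as $J_P$, then $g_P$ is hyperk\"ahler and so Ricci-flat. If it has the opposite orientation, then $g_P$ is locally a product of two surfaces. Their curvatures sum to zero, so they are constant, and $|\Ric|$ is constant. Both cases contradict $|\Ric(g_P)|\approx\varrho^{-2}$. Composing with complex conjugation if necessary, we may take $\Psi$ holomorphic.

Comparing Ricci curvatures, by (\ref{EqnRic}) and Theorem \ref{ThmExist}({\it iii}), gives
\begin{equation}\label{EqnRho}
\varrho'\approx\varrho,\qquad\text{and}\qquad\frac{\varrho'^2}{\varrho^2}\to\kappa\,\frac{1-\beta'}{1-\beta}\quad\text{at infinity}.
\end{equation}
The function $\varrho$ is proper exactly when $\beta>0$. So $\beta$ and $\beta'$ are both positive or both zero.

\underline{\it Step II}: {\it If $\beta,\beta'>0$, then $\beta=\beta'$ and $\Psi$ is linear.}
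Write $dw'\wedge dy'=e^hdw\wedge dy$ with $h$ entire. Comparing volume forms by (\ref{EqnG}) gives
\[
2\,\mathrm{Re}\,h=(1-\beta')\eta'-(1-\beta)\eta+O(1).
\]
So $|\mathrm{Re}\,h|\lesssim\varrho$. The gradient estimate for harmonic functions in the charts gives $|dh|\lesssim1$, hence $|h|\lesssim\varrho$. By Lemma \ref{LemmaMonomial}, $h$ involves only monomials with $i=\beta j$ and $i+j\le2$. Since $\beta<1$, this forces $h$ to be constant. Therefore $(1-\beta')\eta'=(1-\beta)\eta+O(1)$, and
\[
|y'|^2=q'e^{-\beta'\eta'}\lesssim\varrho\,e^{s\eta},\qquad s=-\frac{\beta'(1-\beta)}{1-\beta'}<0.
\]
The only monomial with $i\ge0$, $i-\beta j<0$ and $i+j\le1$ is $y$. So Lemma \ref{LemmaMonomial} gives $y'=\mu y$ with $\mu\ne0$, and $s=-\beta$. The latter says $\beta'=\beta$, and so $\eta'=\eta+O(1)$. Since $h$ is constant, $w'=\lambda w+b(y)$ with $\lambda\neq0$ constant and $b$ entire.

For $L$ large, the set $U_1=\{q\ge p,\ q\ge L\}$ lies in $U$. It is also mapped into $U$, because $\eta'$ is bounded above on it and $\varrho'$ is large. So on $U_1$
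\[
x'=\lambda x+E(y),\qquad E(y)=b(y)+P'(\mu y)-\lambda P(y).
\]
On the axis $x=0$ we have $|y|^2=qe^{\beta q}$ and $|E|^2=p'e^{\eta'}\lesssim qe^{-q}$. Hence $E=O(|y|^{-1/\beta+\delta})$ as $y\to\infty$, for every $\delta>0$. But every exponent in the Laurent series of $E$ is larger than $-1/\beta$. So $E=0$, which means that $b=0$ and $P'(\mu y)=\lambda P(y)$.

\underline{\it Step III}: {\it If $\beta>0$, then $\kappa=|\lambda|=|\mu|=1$.}
The function $\Psi^*(\K+f_{P'})-\kappa(\K+f_P)$ is $J_P$-pluriharmonic on $M$, so it is the real part of an entire function. Its mean over the torus orbits in $U$ is therefore constant. By Theorem \ref{ThmExist}({\it ii}), both $f_P$ and $\Psi^*f_{P'}$ are $o(\varrho)$. Thus
\begin{equation}\label{EqnCenter}
\K(\lambda x,\mu y)-\kappa\,\K(x,y)=o(\varrho)\quad\text{on }U_1.
\end{equation}
On the axis $x=0$ we have $\K=q+\frac12\beta q^2$ and $q'-q\to\beta^{-1}\log|\mu|^2$. So the left side of (\ref{EqnCenter}) is $(1-\kappa)\K+q\log|\mu|^2+O(1)$, which forces $\kappa=1$ and $|\mu|=1$.

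The function $\K$ is convex in $\xi_1$. So the left side of (\ref{EqnCenter}) is now at least $\varphi^1\log|\lambda|^2$. On the diagonal $p=q$ we have $\varphi^1\approx\varrho^2$, and therefore $|\lambda|\le1$. The same argument for $\Psi^{-1}$ gives $|\lambda|=1$. This finishes the case $\beta>0$.

\underline{\it Step IV}: {\it The case $\beta=\beta'=0$.}
On both manifolds the lower limit of $\varrho$ at infinity is $1$. So (\ref{EqnRho}) gives $\kappa=1$ and $\varrho'/\varrho\to1$.

We have $|dy|^2\approx\varrho^{-1}$, and therefore $|dy'|^2\approx\varrho^{-1}$. On a line $y=const$, distance grows like $\log|w|$. So $y'$ has logarithmic growth on each such line, and is constant on it. Thus $y'$ is an entire function of $y$ with bounded derivative, and $y'=\mu y+c$ with $\mu\neq0$. Since $\Psi$ is biholomorphic, $w'=e^{h(y)}w+b(y)$ with $h$ and $b$ entire.

If $p\le1$ and $|y|$ is large, then $p'$ is bounded and $|y'|$ is large. So the point and its image both lie in $U$, and
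\[
x'=e^{h}x+E(y),\qquad E(y)=b(y)+P'(\mu y+c)-e^{h(y)}P(y).
\]
Now use $p'e^{p'}=|x'|^2e^{|y'|^2}$. Taking $p=0$ gives $|E|^2\lesssim e^{-|\mu y+c|^2}$, so $E=0$. Taking $p=1$, where $p'\to1$ as $y\to\infty$, gives
\[
2\,\mathrm{Re}\,h+|\mu y+c|^2-|y|^2\to0.
\]
Averaging over circles shows $|\mu|=1$. Then $e^h=\lambda e^{-\bar c\mu y-|c|^2/2}$ for a constant $\lambda$ with $|\lambda|=1$.

The identity $E=0$ continues analytically to $\C\setminus\{0,-c/\mu\}$. If $P=0$, it shows that $P'$ is entire, so $P'=0$. If $P\ne0$, then $e^hP$ has a non-removable singularity at $0$, so $c=0$. In that case $e^h=\lambda$, $b=0$ and $P'(\mu y)=\lambda P(y)$.
\end{proof}

\section{Examples}\label{SecExamples}

\subsection{Polynomials with generic fiber $\C^*$}\label{SubsecPoly}

\begin{proposition}\label{PropRing}
Let $\beta=n/m\in(0,1)$ in lowest terms. The ring of polynomial-growth holomorphic functions of $g_{\beta,P}$ is generated by the polynomial
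\[
W_P=y^m\big(w+P(y)\big)^n.
\]
If $\beta\in(0,1)$ is irrational, this ring consists of the constants.
\end{proposition}
\begin{proof}
Apply Lemma \ref{LemmaMonomial} with $s=0$. If $\beta$ is irrational, a function of polynomial growth is constant. If $\beta=n/m$, it is a polynomial in $x^ny^m$ on $U$, and $x^ny^m=W_P$ there. The pole of $P$ has order less than $m/n$, so $W_P$ is a polynomial in $(w,y)$.

It remains to check the growth of $W_P$. On $U$ we have $|W_P|^2=p^nq^m$. Off $U$ we have $\eta\ge-\frac12$ and $W_P=y^m(x+(1-\chi)P)^n$. This is a sum, with bounded coefficients, of terms $x^{n-j}y^{m-l}$ with $0\le\beta l\le j\le n$. Each has squared modulus $p^{n-j}q^{m-l}e^{(\beta l-j)\eta}$, which grows at most polynomially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPoly}]
We use the theorem of Saito \cite{Sa} and Suzuki \cite{Su}. It states that, after an automorphism of $\C^2$ and an affine change of the target, a polynomial with generic fiber $\C^*$ has the form
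\[
W=y^a\big(y^lw+h(y)\big)^n.
\]
Here $a,n\ge1$ are coprime, $l\ge0$, and $h$ is a polynomial of degree less than $l$, with $h=0$ if $l=0$.

If $l=0$ we may assume $n\le a$. The case $W=wy$ is realized by the Taub-NUT metric, by Lemma \ref{LemmaMonomial} with $\beta=1$. Otherwise put $m=a+ln$, $\beta=n/m<1$ and $P=y^{-l}h(y)$. Then $l<1/\beta$, so $P\in\mathcal{P}_\beta$ and $W=W_P$. Rescaling $w$ makes $P$ as small as we like and multiplies $W$ by a constant. Now apply Proposition \ref{PropRing}.
\end{proof}

The simplest new example has $\beta=\frac12$ and $P=t/y$. Here $W_P=y(wy+t)$ is Broughton's polynomial \cite{Br}, which has no critical points although its zero fiber is disconnected. The metrics form a one-parameter family, indexed by $|t|$, and each has exactly one Killing field up to scale. For $\beta=\frac13$ and $P=t_1/y+t_2/y^2$ with $t_1t_2\ne0$, we obtain a two-parameter family with no Killing fields.

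\subsection{Distinct metrics with the same asymptotics}\label{SubsecNonunique}

\begin{proof}[Proof of Corollary \ref{CorNonunique}]
Fix $\beta\in(0,1)$ and a small $P\ne0$. For $s\le0$ let $\Psi_s(x,y)=(e^sx,e^{-\beta s}y)$, and let $P_s$ have coefficients $e^{(1-k\beta)s}t_k$. The norm $\|P_s\|$ is strictly increasing in $s$. So by Theorem \ref{ThmIntroIsom} the K\"ahler metrics $\hat g_s=\Psi_s^*g_{\beta,P_s}$ are pairwise non-isometric.

On $M$, the map $\Psi_s$ is the flow of $Z+\bar Z$. This field is bounded and its covariant derivative is $O(\varrho^{-1})$. So $\Psi_s$ moves points a bounded distance, and $\Psi_s^*g=g+O(\varrho^{-1})$. Let
\[
\hat\Phi=\Psi_s^{-1}\circ\Phi_{P_s}\circ\Psi_s,\qquad\text{that is,}\qquad\hat\Phi(x,y)=\big(x-(\chi\circ\Psi_s)P(y),\,y\big).
\]
By Theorem \ref{ThmExist}({\it i}), both $\hat\Phi^*\hat g_s$ and $\Phi_P^*\hat g_0$ are $g+O(\varrho^{-1})$. The maps $\hat\Phi$ and $\Phi_P$ agree except within a bounded distance of $T$. There, by (\ref{EqnSmall}), both are exponentially $C^1$-close to the identity in the charts. Hence $\hat g_s-\hat g_0=O(r^{-1})$.
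\end{proof}

\subsection{Higher dimensions}

By Step I of Theorem \ref{ThmIsom}, the metrics $g_{\beta,P}$ are irreducible. The de Rham decomposition is unique, so their products with flat $\C^{n-2}$ are isometric only when the factors are. Thus for every $n\ge2$, the space $\C^n$ carries an infinite-dimensional family of pairwise non-isometric complete scalar-flat K\"ahler metrics that have bounded curvature and are not Ricci-flat.

\begin{thebibliography}{99}

\bibitem{AS} M. Abreu and R. Sena-Dias, \emph{Scalar-flat K\"ahler metrics on non-compact symplectic toric 4-manifolds}, Ann. Global Anal. Geom. 41 (2012), 209--239.

\bibitem{Br} S. A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988), 217--241.

\bibitem{Ch} S.-K. Chiu, \emph{Nonuniqueness of Calabi-Yau metrics with maximal volume growth}, arXiv:2206.08210.

\bibitem{Do} S. K. Donaldson, \emph{Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. 19 (2009), 83--136.

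\bibitem{HV} J. Han and J. Viaclovsky, \emph{Deformation theory of scalar-flat K\"ahler ALE surfaces}, Amer. J. Math. 141 (2019), 1547--1589.

\bibitem{Le1} C. LeBrun, \emph{Complete Ricci-flat K\"ahler metrics on $\C^n$ need not be flat}, Proc. Sympos. Pure Math. 52, Part 2 (1991), 297--304.

\bibitem{Le2} C. LeBrun, \emph{Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$}, J. Differential Geom. 34 (1991), 223--253.

\bibitem{LS} C. LeBrun and S. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. 4 (1994), 298--336.

\bibitem{Sa} H. Saito, \emph{Fonctions enti\`eres qui se r\'eduisent \`a certains polyn\^omes II}, Osaka J. Math. 14 (1977), 649--674.

\bibitem{SD} R. Sena-Dias, \emph{Uniqueness among scalar-flat K\"ahler metrics on non-compact toric 4-manifolds}, arXiv:1908.09789.

\bibitem{Su} M. Suzuki, \emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 517--546.

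\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Uniqueness of some Calabi-Yau metrics on $\C^n$}, arXiv:1906.11107.

\bibitem{W1} B. Weber, \emph{A classification of scalar-flat toric K\"ahler instantons in dimension 4}, arXiv:2104.00892.

\bibitem{W2} B. Weber, \emph{Generalized K\"ahler Taub-NUT metrics and two exceptional instantons}, arXiv:1602.06178.

\bibitem{W3} B. Weber, \emph{Complete scalar-flat K\"ahler 4-manifolds with a continuous symmetry}, arXiv:2311.06950.

\bibitem{Y} Q. Yao, \emph{Uniqueness of scalar-flat ALE K\"ahler metrics}, arXiv:2611.03736.

\end{thebibliography}

\end{document}
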